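\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{On model spaces and density of functions of prescribed regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For an arbitrary subexponential rate of polynomial approximation, we identify the closure of the set of functions in a model space $K_\Theta$ which can be approximated at that rate. The answer is a pointwise test on the singular measure of $\Theta$, and the rate is only assumed to be monotone. This settles the density problem for every modulus of continuity and every Gevrey class. By duality, we characterize the cyclic singular inner functions in weighted Hardy, Bergman and growth spaces, and remove the regularity assumptions from the cyclicity theorems of Beurling and Nikolskii.
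\end{abstract}

\section{Introduction and main results}

Every non-trivial model space contains many functions which are continuous up to the boundary, but it may contain no H\"older continuous function other than zero. The amount of regularity that is available depends on how the singular measure of the inner function is distributed. We will determine this dependence for every degree of regularity which is expressed by a subexponential rate of polynomial approximation.

Let $\D$ be the unit disk, $\T$ the unit circle and $m$ the normalized Lebesgue measure on $\T$. Our reference for the Hardy spaces $H^p$ is \cite{garnett}. All measures are finite, positive and Borel. An inner function is, up to a constant, a product $\Theta=BS_\nu$, where $B$ is a Blaschke product, $\nu$ is a singular measure on $\T$, and
\[
S_\nu(z)=\exp\Big(-\int_\T\frac{\xi+z}{\xi-z}\,d\nu(\xi)\Big).
\]
The corresponding \emph{model space} is $K_\Theta=H^2\ominus\Theta H^2$.

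Aleksandrov \cite{aleksandrov} proved that the functions from the disk algebra are always dense in $K_\Theta$. Dyakonov and Khavinson \cite{DK} used the theorem of Korenblum \cite{korenblum} and Roberts \cite{roberts} to decide when $K_\Theta$ contains a non-zero smooth function. Limani and Malman \cite{LM} then showed that the functions smooth up to $\T$ are dense in $K_\Theta$ exactly when $\nu$ is concentrated on a countable union of Beurling-Carleson sets, and that the same condition governs the analytic Sobolev spaces $W^{1,p}_a$, $p>1$. The strongest extension of their theorem that we know of is due to Limani \cite{limani}. It concerns the functions with a given modulus of continuity $\omega$, and assumes that for some $\alpha\in(0,1)$ the function $\omega^{1+\alpha}$ is a modulus of continuity and
\begin{equation}\label{dini}
\int_0^1\omega(t)^\alpha\,\frac{dt}{t}<\infty .
\end{equation}
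Two ranges are left out by these results. Below the Dini threshold, the Riesz projection does not preserve continuity. Far above $C^\infty$, entropy conditions on the carrier of $\nu$ lose their role (see the discussion in \cite{limani}). We will treat all of these ranges at once.

A \emph{weight} is a continuous, non-decreasing and unbounded function $w:[0,\infty)\to[2,\infty)$ with $\log w(t)=o(t)$ as $t\to\infty$. For $0<p\le\infty$, let $\E_n(f)_p$ be the distance in $H^p$ from $f$ to the polynomials of degree less than $n$, and set
\[
H^p_w=\{f\in H^p:\ \E_n(f)_p=O(1/w(n))\},\qquad \A_w=H^\infty_w .
\]
We need two quantities associated with a singular measure $\mu$. The first is the modulus of the angular derivative of $S_\mu$ (see \cite{AC}),
\[
|S_\mu'(\zeta)|=2\int_\T\frac{d\mu(\xi)}{|\zeta-\xi|^2}\in[0,\infty],\qquad\zeta\in\T .
\]
For the second, let $I(\xi,r)=\{\zeta\in\T:|\zeta-\xi|\le r\}$, and define
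\[
r_t(\xi)=\max\{r\ge0:\ \mu(I(\xi,r))\ge tr^2\},\qquad
J_\mu(\xi)=\int_1^\infty\frac{d\log w(t)}{t\,r_t(\xi)} .
\]
We denote by $\mu_w$ the restriction of $\mu$ to the set $\{J_\mu<\infty\}$. It does not change if $w$ is replaced by a positive power or a constant multiple of itself. Our main result is the following.

\begin{thm}\label{main}
Let $w$ be a weight, $\Theta=BS_\nu$ an inner function, and $0<p\le\infty$. Then the closure of $H^p_w\cap K_\Theta$ in $K_\Theta$ equals $K_{BS_{\nu_w}}$. Moreover, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\A_w\cap K_\Theta$ is dense in $K_\Theta$,
\item $H^p_w\cap K_\Theta$ is dense in $K_\Theta$,
\item $\nu$ is concentrated on a countable union of compact sets $E$ such that
\[
\int_\T\log w\big(|S'_{\nu|E}|\big)\,dm<\infty,
\]
\item $J_\nu(\xi)<\infty$ for $\nu$-almost every $\xi\in\T$.
\end{enumerate}
\end{thm}

Pointwise integral tests for measures carried by Beurling-Carleson sets appear in the work of Ivrii and Kreitner \cite{IK} and of Ivrii and Nicolau \cite{IN}, and condition (iv) is in the same spirit.

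For weights of moderate growth the criterion becomes one of entropy. Let $\omega\not\equiv0$ be a modulus of continuity, that is, a continuous, non-decreasing, subadditive function with $\omega(0)=0$. Let $\mathrm{Lip}_\omega$ be the set of functions in the disk algebra whose modulus of continuity on $\T$ is $O(\omega)$. A closed set $E\subset\T$ has \emph{finite $\omega$-entropy} if $\log\omega(\dist(\cdot,E))\in L^1(m)$. These sets occur in Shirokov's description of the boundary zero sets for $\mathrm{Lip}_\omega$ \cite{shirokov}, and for $\omega(t)=t$ they are the Beurling-Carleson sets.

\begin{cor}\label{moduli}
For every modulus of continuity $\omega$, the set $\mathrm{Lip}_\omega\cap K_\Theta$ is dense in $K_\Theta$ if and only if $\nu$ is concentrated on a countable union of sets of finite $\omega$-entropy.
\end{cor}

Thus the density theorem of \cite{limani} holds with no hypothesis on $\omega$. The theorem of \cite{LM} is also contained in Theorem \ref{main}. Indeed, $W^{1,p}_a\subset H^p_w$ for a weight comparable to $(2+t)^{1-1/p}$, and if $\log|S'_{\nu|E}|$ is integrable, then so is $\log w(|S'_{\nu|E}|)$ for some weight $w$ growing faster than every power of $t$.

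At the other end of the scale, let $\mathcal G_\alpha$, $0<\alpha<1$, be the analytic Gevrey class of those $f$ with $|\hat f(n)|\le Ce^{-cn^\alpha}$ for some $C,c>0$.

\begin{cor}\label{gevrey}
The set $\mathcal G_\alpha\cap K_\Theta$ is dense in $K_\Theta$ if and only if $\nu$ is concentrated on a countable union of compact sets $E$ with $|S'_{\nu|E}|^\alpha\in L^1(m)$. An equivalent condition is that $\int_1^\infty t^{\alpha-2}r_t(\xi)^{-1}dt<\infty$ for $\nu$-almost every $\xi$.
\end{cor}

For instance, if $\nu(I(\xi,r))\asymp r^d$ for all small $r$ at $\nu$-almost every $\xi$, then density holds precisely when $d<(1-2\alpha)/(1-\alpha)$. The delicate relation between the integrability of $|S'_\mu|^\alpha$ and the size of the carrier of $\mu$ is studied in \cite{IN} and \cite{FH}.

Our last consequence concerns the dual problem. Let $X$ be a Banach space of analytic functions on $\D$ which contains $H^\infty$ and in which the polynomials are dense. A bounded function is \emph{cyclic} in $X$ if its polynomial multiples are dense. We say that $X$ is \emph{of type $w$} if
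\begin{equation}\label{type}
\|z^nh\|_X\le \frac{C\|h\|_\infty}{w(n)},\qquad
|\langle h,q\rangle|\le Cw(n)\|h\|_X\|q\|_\infty
\end{equation}
for all $n\ge0$, $h\in H^\infty$ and polynomials $q$ of degree at most $n$, where $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(m)$. The space with the norm $(\sum_n|\hat h(n)|^2w(n)^{-2})^{1/2}$ is of type $w$. So is every Bergman space with exponent $1\le p<\infty$ and every separable growth space defined by a positive continuous radial weight, with $w(t)$ a constant multiple of $1/\||z|^t\|_X$ (see Section \ref{corproofs}).

\begin{cor}\label{cyclic}
Let $X$ be of type $w$. A zero-free function $F\in H^\infty$ with inner factor $S_\nu$ is cyclic in $X$ if and only if $J_\nu=\infty$ holds $\nu$-almost everywhere. In particular, all zero-free bounded functions are cyclic in $X$ if and only if
\begin{equation}\label{beurling}
\sum_{n\ge1}\frac{\log w(n)}{n^{3/2}}=\infty .
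\end{equation}
\end{cor}

Entropy criteria for cyclicity, under restrictions on the weight, are found in \cite{korenblum,roberts,BEK,hanine,limani,BLM}. Condition \eqref{beurling} goes back to Beurling \cite{beurling} and Nikolskii \cite{nikolskii}. Both needed convexity assumptions, and Beurling raised the problem of doing without them. El-Fallah, Kellay and Seip \cite{EKS} treated arbitrary monotone weights under the stronger condition $\sum_n(\log w(n))^2/n^2=\infty$. Borichev, El-Fallah and Hanine \cite{BEH} obtained the sharp condition for the atomic inner function and radial weights, and it is remarked in \cite{BLM} that their method does not seem to reach general zero-free bounded functions.

As in \cite{LM}, the approximants are produced by co-analytic Toeplitz operators. We first obtain the desired rate in $H^2$, and then pass to the uniform norm by a minimax argument, which avoids any condition like \eqref{dini}. For the necessity we do not use the Roberts decomposition. Instead, a regular function in $K_\Theta$ yields a positive harmonic function which dominates $-\log|S_\mu|$, for a suitable $\mu\le\nu$, wherever the latter is not too large. We then analyze this domination by elementary potential theory.

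Two questions from \cite{LM} remain open. The space $W^{1,1}_a$ is not described by a rate of approximation, and we do not characterize its density (see \cite{LN} for what is known). Also, although Proposition \ref{upgrade} below implies Aleksandrov's theorem, its proof is not constructive.

Section \ref{prel} contains the preliminaries, including the equivalence of (iii) and (iv). The smoothing is carried out in Section \ref{smooth}, and the harmonic majorant is the subject of Section \ref{major}. Theorem \ref{main} and its corollaries are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prel}

\subsection{Weights and Toeplitz operators}
We write $\Lambda=\log w$, with $\Lambda(\infty)=\infty$. By Fubini's theorem, for measurable $u:\T\to[0,\infty]$ and any $t_0\ge0$,
\begin{equation}\label{layer}
\Lambda(u)\in L^1(m)\iff\int_{t_0}^\infty m(\{u>t\})\,d\Lambda(t)<\infty .
\end{equation}
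Put $n_0=0$, let $n_{j+1}$ be the least integer with $w(n_{j+1})\ge2w(n_j)$, and set $w_j=w(n_j)$. Then $w_j\le w(n)<2w_j$ for $n_j\le n<n_{j+1}$, and $\sum_{i\ge j}w_i^{-s}\le C_sw_j^{-s}$ for every $s>0$.

Let $P_+$ be the Riesz projection. For $g\in H^\infty$, the Toeplitz operator $T_{\conj g}f=P_+(\conj gf)$ leaves every model space invariant and does not increase the degree of a polynomial.

\subsection{A potential}
We identify $\T$ with the subset $\T\times\{0\}$ of $\T\times[0,\infty)$. For $x=(\zeta,y)$ and $x'=(\zeta',y')$ we put
\[
d(x,x')=|\zeta-\zeta'|+y+y' .
\]
This function is symmetric and satisfies the triangle inequality. For a measure $\tau$ on $\T\times[0,1]$, let
\[
G_\tau(x)=\int\frac{d\tau(x')}{d(x,x')^2}.
\]
With $Q(\xi,r)=\{x:d(x,\xi)\le r\}$, we have
\begin{equation}\label{Gformula}
G_\tau(\xi,y)=\int_0^\infty\frac{2\tau(Q(\xi,r))}{(r+y)^3}\,dr .
\end{equation}
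The function $G_\tau(\xi,y)$ is non-increasing in $y$, and
\begin{equation}\label{harnack}
G_\tau(\zeta,y')\ge\tfrac14G_\tau(\xi,y)\qquad\text{if }\zeta\in I(\xi,y)\text{ and }0\le y'\le y .
\end{equation}
Let $\mu$ be a measure on $\T$, with Poisson integral $P[\mu]$. For $z=(1-y)\zeta$, $0<y\le1$, and $\xi\in\T$ we have $|\xi-z|\le|\xi-\zeta|+y\le3|\xi-z|$. Hence
\begin{equation}\label{poisson}
y\,G_\mu(\zeta,y)\le P[\mu](z)\le18\,y\,G_\mu(\zeta,y).
\end{equation}
Note also that $|S_\mu'(\zeta)|=2G_\mu(\zeta,0)$ for singular $\mu$, and that $r/\pi\le m(I(\xi,r))\le r/2$ for $r\le2$.

We use the standard covering and differentiation theorems, for which we refer to \cite[Chapter 2]{mattila}. If $\mu$ is singular and $\sigma\perp\mu$, then at $\mu$-almost every $\xi$ we have $\mu(I(\xi,r))/r\to\infty$ and $\sigma(I(\xi,r))/\mu(I(\xi,r))\to0$ as $r\to0$. By \eqref{Gformula}, it follows that
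\begin{equation}\label{ratio}
\lim_{y\to0}\frac{G_\sigma(\xi,y)}{G_\mu(\xi,y)}=0\qquad\text{for $\mu$-almost every }\xi .
\end{equation}

\subsection{The two conditions on the measure}
Let $\mu$ be singular. The radius $r_t(\xi)$ is upper semicontinuous in $(t,\xi)$, non-increasing in $t$, and at most $(\mu(\T)/t)^{1/2}$. It is positive for all $t$ at $\mu$-almost every $\xi$, and at every $\xi$ with $J_\mu(\xi)<\infty$. At such points the convergence of $J_\mu(\xi)$ does not depend on the lower limit of integration. Since $r_t$ increases with the measure,
\begin{equation}\label{monotone}
J_\nu\le J_\mu\qquad\text{if }\mu\le\nu .
\end{equation}

\begin{lemma}\label{cover}
Let $F$ be a Borel set on which all the radii $r_t$ are positive, and let $b\ge36$, $t>0$. There are disjoint arcs $I_i=I(\xi_i,s_i)$, with $\xi_i\in F$ and $s_i=r_{bt}(\xi_i)$, such that
\[
\int_F\frac{d\mu}{t\,r_t}\le5b\sum_is_i .
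\]
\end{lemma}

\begin{proof}
By Vitali's lemma we can choose disjoint arcs of this form so that the arcs $I(\xi_i,5s_i)$ cover $F$. If $\xi\in I(\xi_i,5s_i)$, then $\mu(I(\xi,6s_i))\ge\mu(I_i)\ge t(6s_i)^2$, and so $r_t(\xi)\ge6s_i$. By the maximality of $s_i$ we have $\mu(I(\xi_i,5s_i))\le25bts_i^2$. It remains to sum over $i$.
\end{proof}

\begin{prop}\label{equiv}
Let $\mu$ and $\nu$ be singular measures.
\begin{enumerate}[(a)]
\item If $\Lambda(|S_\mu'|)\in L^1(m)$, then $J_\mu<\infty$ holds $\mu$-almost everywhere.
\item Up to a $\nu$-null set, $\{J_\nu<\infty\}$ is a countable union of compact sets $E$ such that $\Lambda(c|S'_{\nu|E}|)\in L^1(m)$ for every $c>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Apply Lemma \ref{cover} with $b=36$ to a set of full $\mu$-measure, taking $t\ge t_0$ so large that all $s_i\le1$. On $I_i$ we have $|S_\mu'|\ge2\mu(I_i)/(2s_i)^2>t$. Therefore
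\[
\int\frac{d\mu}{t\,r_t}\lesssim m(\{|S_\mu'|>t\}).
\]
We integrate with respect to $d\Lambda(t)$ and use \eqref{layer}.

(b) Here the radii refer to $\nu$. Fix $K$ and let $F=\{J_\nu\le K\}$. By the density theorem and Egorov's theorem, $F$ is, up to a $\nu$-null set, a countable union of compact sets $E$ with the following property: for some $\delta>0$,
\[
\nu(F\cap I(\xi,r))\ge\tfrac12\nu(I(\xi,r)),\qquad\xi\in E,\ 0<r\le\delta .
\]
Fix such a set $E$, and let $t\ge t_0\ge 1$ be so large that $r_{t/4}\le\delta$. Choose disjoint arcs $I_i=I(\xi_i,s_i)$, with $\xi_i\in E$ and $s_i=r_{t/4}(\xi_i)$, such that the arcs $I(\xi_i,5s_i)$ cover $E$. If $\xi\in I_i$ and $r>s_i$, then $\nu(I(\xi,r))\le\nu(I(\xi_i,2r))<tr^2$. Hence $r_t\le s_i$ on $I_i$, and
\[
\int_F\frac{d\nu}{t\,r_t}\ge\sum_i\frac{\nu(F\cap I_i)}{ts_i}\ge\frac18\sum_is_i .
\]
The set $U=\bigcup_iI(\xi_i,10s_i)$ satisfies $m(U)\lesssim\sum_is_i$, and
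\[
\int_{\T\setminus U}|S'_{\nu|E}|\,dm\lesssim\sum_i\frac{\nu(I(\xi_i,5s_i))}{s_i}\lesssim t\sum_is_i .
\]
Chebyshev's inequality now gives
\[
m(\{c|S'_{\nu|E}|>t\})\lesssim(1+c)\int_F\frac{d\nu}{t\,r_t}.
\]
The integral of the right-hand side with respect to $d\Lambda$ over $[t_0,\infty)$ is at most $(1+c)K\nu(\T)$, so \eqref{layer} applies.
\end{proof}

\section{Smoothing by Toeplitz operators}\label{smooth}

We begin with an estimate of corona type. The use of the corona theorem in this subject is due to Roberts \cite{roberts}. We only need a simple consequence of Green's formula, in the manner of Wolff's proof of that theorem (see \cite[Chapter VIII]{garnett}).

\begin{lemma}\label{green}
Let $\theta$ be inner and $0<\delta\le1/2$. Suppose that $F\in H^\infty$, $\|F\|_\infty\le1$, $F(0)=0$, and $|F|\le\varepsilon$ on $\{z\in\D:|\theta(z)|\le\delta\}$. Then, for every polynomial $h$,
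\[
|\langle F^2h,\theta\rangle|\lesssim\varepsilon\delta^{-3}\|h\|_2 ,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ which equals $0$ on $(-\infty,1/4]$ and $1$ on $[1,\infty)$, and put $\psi(u)=\chi(|u|^2/\delta^2)/u$. The derivatives of $\psi$ of order one and two are $O(\delta^{-3})$, and $\bar\partial\psi(u)=0$ for $|u|\ge\delta$. The function $\Psi=F^2h\,\psi(\theta)$ is smooth and bounded in $\D$, vanishes at $0$, and has boundary values $F^2h\conj\theta$. We compute
\[
\partial\bar\partial\Psi=(F^2h)'\,(\bar\partial\psi)(\theta)\,\conj{\theta'}+F^2h\,(\partial\bar\partial\psi)(\theta)\,|\theta'|^2 .
\]
This vanishes where $|\theta|>\delta$. Since $(F^2h)'=F\,(2(Fh)'-Fh')$ and $h\theta'=(h\theta)'-h'\theta$, we obtain
\[
|\Delta\Psi|\lesssim\varepsilon\delta^{-3}\big(|(Fh)'|+|(h\theta)'|+|h'|\big)|\theta'| .
\]
Green's formula on the disks $|z|<r$, with $r\to1$, bounds $|\langle F^2h,\theta\rangle|$ by a constant times $\int_\D|\Delta\Psi|\log(1/|z|)\,dA$, where $dA$ is area measure. We finish with the Cauchy-Schwarz inequality and the Littlewood-Paley estimate $\int_\D|u'|^2\log(1/|z|)\,dA\lesssim\|u\|_2^2$.
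\end{proof}

\begin{prop}\label{L2}
Let $\theta=S_\mu$, and suppose that $\Lambda(c|\theta'|)\in L^1(m)$ for every $c>0$. Then $H^2_{w^3}\cap K_\theta$ is dense in $K_\theta$.
\end{prop}

\begin{proof}
Let $g$ be the outer function with $|g|=w(648|\theta'|)^{-78}$ on $\T$. Let $z=(1-y)\zeta\in\D$. By \eqref{harnack} and \eqref{poisson}, we have $|\theta'|\ge P[\mu](z)/(36y)$ on $I(\zeta,y)$. The harmonic measure of this arc at $z$ is at least $1/(4\pi)>1/13$, and therefore
\begin{equation}\label{gest}
|g(z)|\le w\big(18P[\mu](z)/y\big)^{-6}.
\end{equation}
Fix $n\ge2$, and put $k=\lfloor n/2\rfloor\ge n/3$ and $F=z^kg$. Suppose that $|\theta(z)|\le1/w(n)$, which means that $P[\mu](z)\ge\Lambda(n)$. If $y\ge18\Lambda(n)/n$, then $|z|^k\le w(n)^{-6}$. Otherwise $18P[\mu](z)/y\ge n$, and \eqref{gest} gives $|g(z)|\le w(n)^{-6}$. So Lemma \ref{green} applies with $\delta=1/w(n)$ and $\varepsilon=w(n)^{-6}$. For $f=T_{\conj g^2}\theta$ it yields
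\[
\E_n(f)_2=\sup_{\|h\|_2\le1}|\langle g^2z^nh,\theta\rangle|\lesssim w(n)^{-3}.
\]
Consequently, the functions $T_{\conj z}^lf=T_{\conj g^2}T_{\conj z}^l\theta$, $l\ge1$, belong to $H^2_{w^3}\cap K_\theta$. If $u\in K_\theta$ is orthogonal to all of them, then $\langle z^lg^2u,\theta\rangle=0$ for $l\ge1$, so that $g^2u\in\theta H^2$. Since $g$ is outer, $\theta$ divides $u$, and $u=0$.
\end{proof}

The next result does not involve any inner function. Its proof combines Kolmogorov's inequality with a cut-off by outer functions, a device familiar from the interpolation theory of Hardy spaces (see \cite{kislyakov}).

\begin{prop}\label{upgrade}
Let $f\in H^2_{w^3}$ and $\varepsilon>0$. There exists $g\in H^\infty$ with $\|g\|_\infty\le1$ and $\|1-g\|_2^2\le2\varepsilon$ such that $T_{\conj g}f\in\A_w$.
\end{prop}

\begin{proof}
Let $f_j=\sum_{n_j\le n<n_{j+1}}\hat f(n)z^n$, so that $\|f_j\|_2\lesssim w_j^{-3}$. The set
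\[
\mathcal C=\{g\in H^\infty:\ \|g\|_\infty\le1,\ \Re g(0)\ge1-\varepsilon\}
\]
is convex and weak* compact, and its elements satisfy $\|1-g\|_2^2\le2\varepsilon$. Let $\mathcal S$ be the convex set of finitely supported sequences $\phi=(\phi_j)$ of trigonometric polynomials with $\sum_j\|\phi_j\|_1\le1$. Define
\[
\Phi(g,\phi)=\Re\sum_jw_j\langle T_{\conj g}f_j,\phi_j\rangle=\Re\sum_jw_j\langle f_j,gP_+\phi_j\rangle .
\]
This function is affine in each variable and weak* continuous in $g$.

Fix $\phi\in\mathcal S$ and put $H=\sum_j|P_+\phi_j|/w_j$. Kolmogorov's inequality $\|P_+u\|_{1/2}\lesssim\|u\|_1$ shows that $\int H^{1/2}dm\le C$, with $C$ independent of $\phi$. Let $g$ be the outer function with $|g|=\min(1,R/H)$ on $\T$ and $g(0)>0$, where $R=(2C/\varepsilon)^2$. Then
\[
-\log g(0)=\int_\T\log^+(H/R)\,dm\le2R^{-1/2}\int_\T H^{1/2}dm\le\varepsilon ,
\]
so $g\in\mathcal C$. Moreover $|gP_+\phi_j|\le Rw_j$, and hence
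\[
\Phi(g,\phi)\le R\sum_jw_j^2\|f_j\|_1=:M<\infty .
\]
We have shown that $\sup_{\mathcal S}\min_{\mathcal C}\Phi\le M$. By the minimax theorem \cite{fan}, one function $g\in\mathcal C$ satisfies $\Phi(g,\phi)\le M$ for all $\phi\in\mathcal S$. This means that $\|T_{\conj g}f_j\|_\infty\le M/w_j$ for every $j$. If $n_j\le n<n_{j+1}$, then $\sum_{i<j}T_{\conj g}f_i$ is a polynomial of degree less than $n$, and so
\[
\E_n(T_{\conj g}f)_\infty\le M\sum_{i\ge j}w_i^{-1}\lesssim1/w(n).\qedhere
\]
\end{proof}

As $\varepsilon\to0$, the functions $g$ tend to $1$ boundedly in measure, so $T_{\conj g}f\to f$ in $H^2$. Every $f\in H^2$ lies in $H^2_{w^3}$ for some weight $w$, and in this way we recover Aleksandrov's theorem.

\section{A harmonic majorant}\label{major}

The aim of this section is to prove the following statement.

\begin{prop}\label{key}
Let $\theta$ be an inner function with singular measure $\mu$, and let $0<p<\infty$. Suppose that there is a non-zero $g\in H^p$, having no non-constant inner factor in common with $\theta$, such that
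\[
\inf_{u\in H^p}\|z^ng-\theta u\|_p=O(1/w(n)).
\]
Then $J_\mu<\infty$ holds $\mu$-almost everywhere.
\end{prop}

We may assume that $\mu\neq0$. The hypothesis will be used only on the set
\[
\mathcal D=\big\{(\zeta,y):\ 0<y\le1,\ \ yG_\mu(\zeta,y)\le\Lambda\big(G_\mu(\zeta,y)/100\big)\big\}.
\]

\subsection{Construction of the majorant}

\begin{lemma}\label{majorant}
Under the hypotheses of Proposition \ref{key}, there is a measure $\sigma$ on $\T$ such that $\sigma\perp\mu$ and $G_\mu\le G_\sigma$ on $\mathcal D$.
\end{lemma}

\begin{proof}
Choose $u_j\in H^p$ such that $R_j=z^{n_j}g-\theta u_j$ satisfies $\|R_j\|_p\lesssim1/w_j$. The function $Y=|g|+\sup_jw_j^{1/2}|R_j|$ lies in $L^p(m)$, since $\sum_jw_j^{-p/2}<\infty$. Let $O$ be the outer function with modulus $Y$. The inequalities $|g|\le|O|$, $|u_j|\le|O|$ and $|R_j|\le w_j^{-1/2}|O|$ hold on $\T$, and hence in $\D$. Thus $h=g/O$ lies in the unit ball of $H^\infty$, and $|z|^{n_j}|h|\le|\theta|+w_j^{-1/2}$. It follows that
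\begin{equation}\label{hsmall}
|z|^n|h(z)|\le3\max\big(e^{-P[\mu](z)},\,w(n)^{-1/2}\big),\qquad z\in\D,\ n\ge0 .
\end{equation}

To deal with the zeros of $h$, we average $\log(1/|h|)$ over the circle $\gamma_z=\{v:|v-z|=|1-\conj zv|/2\}$ with respect to harmonic measure at $z$. The zero-free factor of $h$ contributes its value at $z$. A Blaschke factor $b_a$ with zero $a$ contributes
\[
-\log\max\big(|b_a(z)|,\tfrac12\big)\le1-|b_a(z)|^2\le(1-|a|^2)\frac{1-|az|^2}{|1-\conj az|^2}.
\]
The last expression is the Poisson integral of an absolutely continuous measure of mass $1-|a|^2$. Summing over the zeros, we find a measure $\sigma_0$ such that
\[
\min_{v\in\gamma_z}\log\frac1{|h(v)|}\le P[\sigma_0](z),\qquad z\in\D .
\]
The singular part of $\sigma_0$ is the singular measure of the inner factor of $g$. Since $g$ and $\theta$ are coprime, $\sigma_0\perp\mu$.

Let $z=(1-y)\zeta$ with $y\le1/6$. For $v\in\gamma_z$ we have $1-|v|\le3y$, hence $\log(1/|v|)\le6y$, and $P[\mu](v)\ge P[\mu](z)/3$ by Harnack's inequality. So \eqref{hsmall} gives
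\[
P[\sigma_0](z)\ge\min\big(\tfrac13P[\mu](z),\tfrac12\Lambda(n)\big)-\log3-6ny .
\]
Suppose that $(\zeta,y)\in\mathcal D$. Put $s=G_\mu(\zeta,y)$ and $n=\lceil s/100\rceil$. Then $P[\mu](z)\ge ys$ and $\Lambda(n)\ge ys$, whence $P[\sigma_0](z)\ge ys/4-3$. If instead $y>1/6$, then $ys\le6\mu(\T)$. In both cases the measure $\sigma=72\big(\sigma_0+(3+2\mu(\T))m\big)$ satisfies $P[\sigma](z)\ge18ys$. By \eqref{poisson}, $G_\sigma(\zeta,y)\ge s$.
\end{proof}

\subsection{Potentials of graphs}
The next lemma, and its use in the first step of the proof of Proposition \ref{key}, amount to a version of Beurling's minimum principle for positive harmonic functions \cite{beurlingmin} (see also \cite{gardiner}). We need a quantitative form, and give a direct proof.

Let $\varphi:\T\to[0,1]$ be a Borel function, and put $x_\zeta=(\zeta,\varphi(\zeta))$. Let $\rho$ be the image of $\varphi\,dm$ under $\zeta\mapsto x_\zeta$. For $K\ge32$, let $A_K=\{\zeta:G_\rho(x_\zeta)\le K\}$, and let $\rho_K$ be the restriction of $\rho$ to the graph over $A_K$.

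\begin{lemma}\label{graph}
The following hold for every $\xi\in\T$.
\begin{enumerate}[(a)]
\item $G_{\rho_K}(\xi,0)\le9K$.
\item If $G_\rho(\xi,0)\le K/18$, then $m(A_K\cap I(\xi,r))\ge r/4$ for $0<r\le1$.
\item If $G_\rho(\xi,0)=\infty$, then $G_{\rho_K}(\xi,0)\ge K/36$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\eta>0$, and let $\Gamma$ be the set of points $x_\zeta$ with $\zeta\in A_K$ and $d(x_\zeta,\xi)\ge\eta$. If $\Gamma$ is not empty, choose $x_0\in\Gamma$ with $d(x_0,\xi)\le2\inf_\Gamma d(\cdot,\xi)$. Then $d(x,x_0)\le3d(x,\xi)$ for $x\in\Gamma$, so $G_{\rho|\Gamma}(\xi,0)\le9G_\rho(x_0)\le9K$. Now let $\eta\to0$.

For (b) and (c), consider any $r>0$ with $G_\rho(\xi,r)\le K/18$, and let $\rho'$ be the restriction of $\rho$ to $Q(\xi,2r)$. If $x\in Q(\xi,r)$ and $x'\notin Q(\xi,2r)$, then $d(x,x')\ge d((\xi,r),x')/3$. Hence
\begin{equation}\label{far}
G_\rho\le G_{\rho'}+K/2\qquad\text{on }Q(\xi,r).
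\end{equation}
We also note that \eqref{poisson}, applied to $m$, gives
\begin{equation}\label{one}
\int_\T\frac{s\,dm(\zeta')}{(|\zeta-\zeta'|+s)^2}\le1,\qquad\zeta\in\T,\ 0<s\le1 .
\end{equation}

(b) By Fubini's theorem and \eqref{one}, $\int G_{\rho'}(\zeta,0)\,dm(\zeta)\le m(I(\xi,2r))\le r$. If $\zeta\in I(\xi,r)\setminus A_K$, then $G_\rho(\zeta,0)>K$, and so $G_{\rho'}(\zeta,0)>K/2$ by \eqref{far}. Therefore $m(I(\xi,r)\setminus A_K)\le2r/K\le r/16$, while $m(I(\xi,r))\ge r/\pi$.

(c) By symmetry, the energy $\int G_{\rho'}\,d\rho'$ is at most twice the contribution of the pairs $(x_\zeta,x_{\zeta'})$ with $\varphi(\zeta')\le\varphi(\zeta)$. Using \eqref{one} with $s=\varphi(\zeta)$, we get $\int G_{\rho'}\,d\rho'\le2\rho(Q(\xi,2r))$. Together with \eqref{far} and Chebyshev's inequality, this shows that
\begin{equation}\label{most}
\rho_K(Q(\xi,r))\ge\rho(Q(\xi,r))-\frac4K\,\rho(Q(\xi,2r)).
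\end{equation}
Since $G_\rho(\xi,0)=\infty$, there is $y>0$ with $G_\rho(\xi,y)=K/18$, and \eqref{most} holds for all $r\ge y$. The number
\[
N=\int_y^\infty\frac{2\rho(Q(\xi,r))}{r^3}\,dr=\int\frac{d\rho(x)}{\max(y,d(x,\xi))^2}
\]
is finite and at least $K/18$. Also $\int_y^\infty2\rho(Q(\xi,2r))r^{-3}dr\le4N$. From \eqref{Gformula} and \eqref{most} we conclude that $G_{\rho_K}(\xi,0)\ge(1-16/K)N\ge K/36$.
\end{proof}

\subsection{Convergence of the integral}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\sigma$ be given by Lemma \ref{majorant}. We apply Lemma \ref{graph} to the upper semicontinuous function
\[
\varphi(\zeta)=\sup\{y\in(0,1]:\ \{\zeta\}\times(0,y]\subset\mathcal D\},
\]
where $\sup\emptyset=0$. By Fatou's theorem, $yG_\mu(\zeta,y)\to0$ as $y\to0$ for $m$-almost every $\zeta$. Since $\Lambda\ge\log2$, it follows that $\varphi>0$ almost everywhere. If $\varphi(\zeta)>0$, then $x_\zeta\in\mathcal D$ by continuity. Thus $G_\mu\le G_\sigma$ holds $\rho$-almost everywhere, and Fubini's theorem shows that for every measure $\tau\le\rho$,
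\begin{equation}\label{swap}
\int_\T G_\tau\,d\mu=\int G_\mu\,d\tau\le\int G_\sigma\,d\tau=\int_\T G_\tau\,d\sigma .
\end{equation}

\emph{Step 1: $G_\rho(\xi,0)<\infty$ for $\mu$-almost every $\xi$.} Otherwise, since $\sigma\perp\mu$, there is a compact set $F\subset\T$ on which $G_\rho=\infty$, with $\mu(F)>0$ and $\sigma(F)=0$. Fix $\eta>0$, let $F_\eta=\{\xi\in\T:\dist(\xi,F)\le2\eta\}$, and let $\tau$ be the restriction of $\rho_K$ to $\{x:\inf_{\xi\in F}d(x,\xi)\le\eta\}$. The mass of $\rho$ is at most $1$. So by Lemma \ref{graph} we have $G_\tau\ge K/36-\eta^{-2}$ on $F$ and $G_\tau\le9K$ on $\T$, while $G_\tau\le\eta^{-2}$ on $\T\setminus F_\eta$. Now \eqref{swap} gives
\[
(K/36-\eta^{-2})\,\mu(F)\le9K\sigma(F_\eta)+\eta^{-2}\sigma(\T).
\]
Dividing by $K$, and letting first $K\to\infty$ and then $\eta\to0$, we obtain $\mu(F)\le324\,\sigma(F)=0$. This is a contradiction.

\emph{Step 2: an integral estimate on the graph.} Put $u(\zeta)=G_\mu(x_\zeta)/100$. If $0<\varphi(\zeta)<1$, then the inequality defining $\mathcal D$ is an equality at $x_\zeta$, that is, $\Lambda(u(\zeta))=\varphi(\zeta)G_\mu(x_\zeta)$. If $\varphi(\zeta)=1$, then $u(\zeta)\le\mu(\T)$. By \eqref{swap} and Lemma \ref{graph}(a),
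\begin{equation}\label{energy}
\int_{A_K}\Lambda(u)\,dm\le\Lambda(\mu(\T))+\int G_\mu\,d\rho_K\le\Lambda(\mu(\T))+9K\sigma(\T)<\infty .
\end{equation}

\emph{Step 3: conclusion.} For $K\ge32$ and $0<\delta\le1$, let $F$ be the set of those $\xi$ at which all $r_t$ are positive, $G_\rho(\xi,0)\le K/18$, and
\[
17\,G_\sigma(\xi,y)\le G_\mu(\xi,y),\qquad0<y\le\delta .
\]
By Step 1 and \eqref{ratio}, countably many of these sets cover $\mu$-almost all of $\T$. So it suffices to consider one of them.

Let $\xi\in F$, $0<y\le\delta$ and $\zeta\in I(\xi,y)$. Using \eqref{harnack} twice, we get $G_\sigma(\zeta,y)<G_\mu(\zeta,y)$. Hence $(\zeta,y)\notin\mathcal D$, and $\varphi(\zeta)\le y$. Another application of \eqref{harnack} gives
\begin{equation}\label{lower}
G_\mu(x_\zeta)\ge\tfrac14G_\mu(\xi,y)\ge\frac{\mu(I(\xi,y))}{16y^2}.
\end{equation}
Now apply Lemma \ref{cover} to $F$ with $b=3200$, for $t\ge t_0$ so large that all $s_i\le\delta$. By \eqref{lower} we have $u\ge2t$ on each $I_i$, and by Lemma \ref{graph}(b) we have $m(A_K\cap I_i)\ge s_i/4$. Consequently,
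\[
\int_F\frac{d\mu}{t\,r_t}\lesssim m(\{\zeta\in A_K:u(\zeta)>t\}),\qquad t\ge t_0 .
\]
By \eqref{energy} and \eqref{layer}, the right-hand side is integrable with respect to $d\Lambda(t)$. Thus $J_\mu<\infty$ at $\mu$-almost every point of $F$.
\end{proof}

\section{Proof of the main result}\label{proofs}

Conditions (iii) and (iv) of Theorem \ref{main} are equivalent by Proposition \ref{equiv} and \eqref{monotone}, and (iv) says that $\nu_w=\nu$. Since $\A_w\subset H^p_w$, the theorem will follow once we show that the closure of $\A_w\cap K_\Theta$ contains $K_{BS_{\nu_w}}$, and that $H^p_w\cap K_\Theta\subset K_{BS_{\nu_w}}$.

\subsection{Proof of the sufficiency}
Let $\mathcal M$ be the closure of $\A_w\cap K_\Theta$. If $B_0$ is a finite subproduct of $B$, then $K_{B_0}$ consists of functions analytic in a neighbourhood of $\conj\D$. These lie in $\A_w$, because $\log w(n)=o(n)$. Hence $K_{B_0}\subset\mathcal M$.

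Next, let $E$ be one of the sets in Proposition \ref{equiv}(b), and put $\theta=S_{\nu|E}$. By Proposition \ref{L2}, the set $H^2_{w^3}\cap K_\theta$ is dense in $K_\theta$. By Proposition \ref{upgrade}, each of its elements $f$ is a limit of functions $T_{\conj g}f\in\A_w\cap K_\theta$. So $K_\theta\subset\mathcal M$.

A function in $H^2$ orthogonal to $\mathcal M$ is therefore divisible by every $B_0$ and every $S_{\nu|E}$, and hence by $BS_{\nu_w}$. This proves that $K_{BS_{\nu_w}}\subset\mathcal M$. \qed

\subsection{Proof of the necessity}
We may assume that $p\le1$. Let $f\in H^p_w\cap K_\Theta$ be non-zero. On $\T$ we have $\conj f=zg_0/\Theta$ for some $g_0\in H^2$. Cancelling the greatest common inner divisor, we write $\conj f=zg/\theta$, where $\theta$ divides $\Theta$ and is coprime to $g\in H^2$. In particular $f\in K_\theta$. If $q$ is a polynomial of degree less than $n$, then $z^{n-1}\conj q$ agrees on $\T$ with a polynomial, and
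\[
\|z^ng-\theta z^{n-1}\conj q\|_p=\|f-q\|_p .
\]
So Proposition \ref{key} applies, and the singular measure $\mu\le\nu$ of $\theta$ is concentrated on $\{J_\mu<\infty\}$. By \eqref{monotone}, $\mu\le\nu_w$. Thus $\theta$ divides $BS_{\nu_w}$, and $f\in K_{BS_{\nu_w}}$. \qed

\subsection{Proofs of the corollaries}\label{corproofs}

\begin{proof}[Proof of Corollary \ref{moduli}]
Replacing $\omega$ by $\min(\omega,1/2)$, we may define a weight by $w(t)=1/\omega(1/t)$. Subadditivity gives $\Lambda(st)\le\Lambda(t)+\log(1+s)$ for $s,t>0$. We claim that
\[
\A_{w^2}\subset\mathrm{Lip}_\omega\subset\A_w .
\]
The second inclusion is Jackson's theorem. For the first, recall that the modulus of continuity of $f$ at $1/N$ is at most a constant times $N^{-1}\sum_{n\le N}\E_n(f)_\infty$. (Both facts are in \cite[Chapter 7]{DL}.) For $n\le N$ we have $\omega(1/n)\le\min(1,a/n)$, where $a=2N\omega(1/N)$. Hence $\sum_{n\le N}\omega(1/n)^2\le2a$, which proves the claim. By Theorem \ref{main}, it remains to compare condition (iii) with the entropy condition.

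Let $E$ have finite $\omega$-entropy, and put $\mu=\nu|E$, $\delta(\zeta)=\dist(\zeta,E)$ and $M(\zeta)=\sup_r\mu(I(\zeta,r))/r$. For $\zeta\notin E$, \eqref{Gformula} gives
\[
|S_\mu'(\zeta)|\le8G_\mu(\zeta,\delta(\zeta))\le8M(\zeta)/\delta(\zeta).
\]
So $\Lambda(|S_\mu'|)\le\Lambda(1/\delta)+\log(1+8M)$, and this is integrable because $M$ is in weak $L^1$.

Conversely, let $\mu$ be singular with $\Lambda(|S_\mu'|)\in L^1(m)$. The sets
\[
F_k=\{\xi:\ \mu(I(\xi,r))\ge2r\text{ for all }0<r\le1/k\}
\]
are closed, have Lebesgue measure zero, and cover $\mu$-almost all of $\T$. If $0<\delta=\dist(\zeta,F_k)\le1/k$, then $|S_\mu'(\zeta)|\ge2\cdot2\delta/(2\delta)^2=1/\delta$. Hence each non-empty $F_k$ has finite $\omega$-entropy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gevrey}]
The class $\mathcal G_\alpha$ is the union of the classes $\A_w$ with $w(t)=2\exp(ct^\alpha)$, $c>0$. The measure $\nu_w$ does not depend on $c$, so the statement follows from Theorem \ref{main}.
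\end{proof}

\begin{proof}[Proof of Corollary \ref{cyclic}]
Suppose that $\nu_w\neq0$. Theorem \ref{main} provides a non-zero $f\in\A_{w^2}\cap K_{S_\nu}$. Choose polynomials $q_j$ of degree less than $n_j$, with $q_0=0$, such that $\|f-q_j\|_\infty\lesssim w_j^{-2}$. For $h\in H^\infty$, the second inequality in \eqref{type} gives
\[
|\langle h,f\rangle|\le\sum_j|\langle h,q_{j+1}-q_j\rangle|\lesssim\|h\|_X\sum_jw_j^{-1}.
\]
So $f$ defines a non-zero bounded functional on $X$ which annihilates $FH^\infty$, and $F$ is not cyclic.

Conversely, let $L\neq0$ be a bounded functional on $X$ which annihilates the polynomial multiples of $F$. Suppose that $\|h_k\|_\infty\le1$ and $h_k\to0$ pointwise in $\D$. For fixed $n$, write $h_k=q_k+z^nv_k$ with $\deg q_k<n$. Then $\|q_k\|_\infty\to0$, and \eqref{type} shows that $\limsup_k\|h_k\|_X\le C/w(n)$. Hence $h_k\to0$ in $X$. By the Krein-\v Smulian theorem, $L$ is weak* continuous on $H^\infty$, so that $L(h)=\int h\psi\,dm$ for some $\psi\in L^1(m)$.

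We have $F\psi\in zH^1$, and by Smirnov's theorem $S_\nu\psi\in zH^1$. After cancellation, $\psi=zg/S_\mu$, where $\mu\le\nu$ and $g\in H^1$ is coprime to $S_\mu$. Here $g\neq0$ and $\mu\neq0$, because $L$ does not vanish on the polynomials. By duality and \eqref{type},
\[
\inf_{u\in H^1}\|z^ng-S_\mu u\|_1=\sup_{\|h\|_\infty\le1}|L(z^nh)|\lesssim1/w(n).
\]
Proposition \ref{key} and \eqref{monotone} now show that $\mu\le\nu_w$, so $\nu_w\neq0$.

Finally, $r_t(\xi)\le(\nu(\T)/t)^{1/2}$, with equality if $\nu$ is a point mass at $\xi$. Thus $\nu_w=0$ for all $\nu$ if and only if $\int_1^\infty t^{-1/2}d\Lambda(t)=\infty$. By Fubini's theorem and the monotonicity of $\Lambda$, this is equivalent to \eqref{beurling}.
\end{proof}

It remains to check \eqref{type} for the spaces listed in the introduction. For the weighted coefficient space it is immediate from the monotonicity of $w$. For radial Bergman and growth spaces, the first inequality follows from $|z^nh|\le|z|^n\|h\|_\infty$. For the second, note that if $\deg q\le n$ and $0<r<1$, then
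\[
r^n|\langle h,q\rangle|=r^n\Big|\int_\T h(r\zeta)\conj{q(\zeta/r)}\,dm(\zeta)\Big|\le\|q\|_\infty\int_\T|h(r\zeta)|\,dm(\zeta).
\]
Taking the weighted norm of both sides in the variable $r$, we obtain $\|z^n\|_X|\langle h,q\rangle|\le\|q\|_\infty\|h\|_X$.

\begin{thebibliography}{99}
\footnotesize

\bibitem{AC} P. R. Ahern and D. N. Clark, \emph{On inner functions with $H^p$-derivative}, Michigan Math. J. 21 (1974).

\bibitem{aleksandrov} A. B. Aleksandrov, \emph{Invariant subspaces of shift operators. An axiomatic approach}, Zap. Nauchn. Sem. LOMI 113 (1981).

\bibitem{BLM} L. Bergqvist, A. Limani and B. Malman, \emph{Revisiting cyclic elements in growth spaces}, Ann. Fenn. Math. 50 (2025), 761--778.

\bibitem{beurling} A. Beurling, \emph{A critical topology in harmonic analysis on semigroups}, Acta Math. 112 (1964).

\bibitem{beurlingmin} A. Beurling, \emph{A minimum principle for positive harmonic functions}, Ann. Acad. Sci. Fenn. Ser. A I 372 (1965).

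\bibitem{BEH} A. Borichev, O. El-Fallah and A. Hanine, \emph{Cyclicity in weighted Bergman type spaces}, arXiv:1304.0994.

\bibitem{BEK} A. Bourhim, O. El-Fallah and K. Kellay, \emph{Boundary behaviour of functions of Nevanlinna class}, Indiana Univ. Math. J. 53 (2004).

\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{DK} K. Dyakonov and D. Khavinson, \emph{Smooth functions in star-invariant subspaces}, Contemp. Math. 393 (2006).

\bibitem{EKS} O. El-Fallah, K. Kellay and K. Seip, \emph{Cyclicity of singular inner functions from the corona theorem}, arXiv:1012.5822.

\bibitem{fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953).

\bibitem{FH} P. Fang and Y. He, \emph{Beurling--Carleson endpoint counterexamples: singular inner functions and a semilinear equation}, arXiv:2608.08715.

\bibitem{gardiner} S. J. Gardiner, \emph{Sets of determination for harmonic functions}, Trans. Amer. Math. Soc. 338 (1993).

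\bibitem{garnett} J. B. Garnett, \emph{Bounded Analytic Functions}, Springer, 2007.

\bibitem{hanine} A. Hanine, \emph{Cyclic vectors in Korenblum type spaces}, Math. Scand. 116 (2015), 53--85.

\bibitem{IK} O. Ivrii and U. Kreitner, \emph{Critical values of inner functions}, arXiv:2212.14818.

\bibitem{IN} O. Ivrii and A. Nicolau, \emph{Beurling-Carleson sets, inner functions and a semi-linear equation}, arXiv:2210.01270.

\bibitem{kislyakov} S. V. Kislyakov, \emph{Interpolation of $H^p$-spaces: some recent developments}, Israel Math. Conf. Proc. 13 (1999).

\bibitem{korenblum} B. Korenblum, \emph{Cyclic elements in some spaces of analytic functions}, Bull. Amer. Math. Soc. 5 (1981).

\bibitem{limani} A. Limani, \emph{Shift invariant subspaces in growth spaces and sets of finite entropy}, arXiv:2304.09081.

\bibitem{LM} A. Limani and B. Malman, \emph{On model spaces and density of functions smooth on the boundary}, arXiv:2101.01746.

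\bibitem{LN} A. Limani and A. Nicolau, \emph{Shift invariant subspaces in the Bloch space}, arXiv:2306.14360.

\bibitem{mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{nikolskii} N. K. Nikolskii, \emph{Selected problems of weighted approximation and spectral analysis}, Trudy Mat. Inst. Steklov. 120 (1974).

\bibitem{roberts} J. W. Roberts, \emph{Cyclic inner functions in the Bergman spaces and weak outer functions in $H^p$, $0<p<1$}, Illinois J. Math. 29 (1985).

\bibitem{shirokov} N. A. Shirokov, \emph{Zero sets for functions from $\Lambda_\omega$}, Zap. Nauchn. Sem. LOMI 107 (1982).

\end{thebibliography}

\end{document}
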